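\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Unbounded minimizers with arbitrary potentials]{Unbounded minimizers of phase-field energies with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a universal $\delta>0$ such that, for every bounded potential $W\in C^{1,1}_{loc}$, the global minimizers of
$$\int \frac{|\nabla u|^2}{2}+W(u)\,dx$$
which grow at most like $|x|^\delta$ are one-dimensional if $n\le7$. The surface tension may be infinite. For potentials that decay like $|t|^{-\gamma}$ we deduce the same conclusion for all minimizers of subquadratic growth, provided $\gamma\ge\gamma_0$ with a universal $\gamma_0<2$. This proves the rigidity predicted by Savin and Zhang for $\gamma\ge2$, and shows that it persists below their critical exponent.
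\end{abstract}

\maketitle

\section{Introduction}

We study global minimizers $u:\R^n\to\R$ of the phase-field energy
\begin{equation}\label{J}
J(u,\Omega):=\int_\Omega\frac{|\nabla u|^2}{2}+W(u)\,dx,
\end{equation}
that is, functions whose energy cannot be lowered by compactly supported perturbations. They solve
\begin{equation}\label{EL}
\triangle u=W'(u).
\end{equation}
For the double well $W(t)=(1-t^2)^2$, the energy behaves at large scales like the area of an interface times the surface tension $\int_{-1}^1\sqrt{2W}$, by a theorem of Modica and Mortola \cite{MM}. De Giorgi conjectured that bounded monotone solutions are then one-dimensional, i.e.\ functions of a single variable $x\cdot e$, when $n\le8$.

The cases $n=2,3$ were settled in \cite{GG,AC,AAC}. Savin \cite{S} proved that bounded minimizers are one-dimensional for $n\le7$, and obtained the conjecture for solutions with limits $\pm1$; see also \cite{W}. These dimensions are optimal \cite{DKW,LWW}. Recent preprints remove the assumption on the limits for $n=4$ \cite{CFFFS,LLWWWW}, and a proof for $n\le8$ is announced in \cite{O}. For degenerate wells, density estimates are proved in \cite{SZ2}.

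Much less is known about unbounded solutions. Savin and Zhang obtained the following result.

\begin{thm}[\cite{SZ}]\label{TSZ}
Let $W(t)=((1-t^2)^+)^2$. A global minimizer of \eqref{J} with $u=o(|x|^2)$ is one-dimensional if $n\le7$.
\end{thm}

Their proof uses that $u$ is harmonic where $|u|>1$. They proposed to consider next the potentials with tails
$$W_\gamma(t)=(1+t^2)^{-\gamma/2},\qquad W_{0,\gamma}(t)=\varphi(t)(t^+)^{-\gamma},$$
where $\varphi$ is a smooth step function vanishing for $t\le0$, and they suggested that Theorem \ref{TSZ} holds for $W_\gamma$ when $\gamma\ge2$. At $\gamma=2$ the surface tension $\int\sqrt{2W}$ becomes infinite. For $\gamma<2$ the expected limit is an Alt-Phillips functional with negative exponent, which has no perimeter term.

Our main theorem makes no assumption on the shape of the potential. It allows the surface tension seen in $B_R$ to diverge like a power of $R$.

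\begin{thm}\label{Main}
There is a universal $\delta\in(0,\frac14)$ with the following property. Let $W\in C^{1,1}_{loc}(\R)$ be bounded and nonnegative, and let $u$ be a global minimizer of \eqref{J} such that
\begin{equation}\label{growth}
u=o(|x|),\qquad \int_{u(0)}^{u(x)}\sqrt{W(s)}\,ds=O(|x|^\delta)\qquad\mbox{as }|x|\to\infty.
\end{equation}
Then $u$ is one-dimensional if $n\le7$. In particular this holds whenever $u=O(|x|^\delta)$.
\end{thm}

For decaying potentials the growth condition can be relaxed to the optimal one. Set $\gamma_0:=2\frac{1-\delta}{1+\delta}\in(1,2)$.

\begin{thm}\label{Main2}
Assume that
\begin{equation}\label{tail}
0\le W(t)\le C(1+|t|)^{-\gamma_0},\qquad |W''|\le C.
\end{equation}
Then every global minimizer with $u=o(|x|^2)$ is one-dimensional if $n\le7$. For each such $W$ and each $n\ge3$ there is a global minimizer with $u=O(|x|^2)$ which is not one-dimensional.
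\end{thm}

This contains Theorem \ref{TSZ}, and it applies to $W_\gamma$ and $W_{0,\gamma}$ for all $\gamma\ge\gamma_0$. As usual, monotonicity gains one dimension.

\begin{thm}\label{Main3}
Let $u$ be a global solution of \eqref{EL} with $u_{x_n}>0$, whose limits as $x_n\to\pm\infty$ are constants, finite or infinite. Assume that $W$ and the growth of $u$ are as in Theorem \ref{Main}, or that \eqref{tail} holds and $u=o(|x|^2)$. Then $u$ is one-dimensional if $n\le8$.

For $W=W_\gamma$ the condition on the limits holds as soon as $\{u=0\}$ is a graph over $\R^{n-1}$.
\end{thm}

The exponent $\delta$ comes from a compactness argument and is not explicit, and we do not treat $W_\gamma$ for $\gamma<\gamma_0$. The closest results in this regime that we know of are those of De Silva and Savin \cite{DS}, on the one-phase Alt-Phillips functional with exponent near $-2$, and of Audrito and Serra \cite{AS}, on $W_{0,0}$.

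Let us describe the proof. Under \eqref{growth} there is no fixed transition layer. As the scale increases, more and more level sets of $u$ move together as one interface, and other interfaces of much larger tension may lie nearby. We introduce an effective surface tension $\tau(R,\kappa)$, which measures the levels that move together at length $R$ and curvature $\kappa$. By \eqref{growth} it is almost constant across most scales. At those scales we prove an improvement of flatness whose constants do not depend on $W$, and this outweighs the loss at the other scales.

Two points require new arguments. First, a competitor for the light levels must not increase the energy of the heavy ones. We arrange this by wrapping the heavy levels around a solution of the Plateau problem. Second, elliptic estimates at the scale of the layer are not uniform in $W$. As in \cite{S} we slide barriers and measure the contact set, but we use the conserved quantity of the one-dimensional equation as an additional parameter. The contact set is then $n$-dimensional, and the arithmetic-geometric mean inequality, used as in the proofs of isoperimetric inequalities in \cite{C,B}, bounds its energy from below with the sharp constant.

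Section 2 contains a gradient bound and radial barriers. In Section 3 we define $\tau(R,\kappa)$ and deduce Theorem \ref{Main} from two propositions, which are proved in Sections 4 and 5. Theorems \ref{Main2} and \ref{Main3} are proved in Sections 6 and 7.

\section{Preliminaries}

Let $n\ge2$, let $W\in C^{1,1}_{loc}(\R)$ be bounded and nonnegative, and let $u$ be a nonconstant global solution of \eqref{EL}. We say that $u$ is \emph{minimizing} if it minimizes $J$ in each ball among functions with the same boundary data and with values in the range of $u$. We prove Theorem \ref{Main} in the following form.

\begin{thm}\label{GM}
Let $u$ be a minimizing solution that satisfies \eqref{growth}, with $\delta$ small universal. Then $u$ is one-dimensional if
\begin{equation}\label{dim}
n\le7,\qquad\mbox{or}\qquad n=8\ \mbox{ and }\ u_{x_n}\ge0.
\end{equation}
\end{thm}

Until the end of Section 5, $u$ is a minimizing solution satisfying \eqref{growth} for some $\delta<\frac14$. We subtract a constant from $W$ so that its infimum over the range of $u$ is $0$. This preserves \eqref{growth}. Constants $C,c$ depend only on $n$ unless we say otherwise.

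\medskip

{\bf The gradient bound.} Modica's inequality \cite{M} extends to our setting.

\begin{lem}\label{modica}
If $u$ is minimizing and $u=o(|x|)$, then $|\nabla u|^2\le2W(u)$.
\end{lem}

\begin{proof}
Let $s$ be a value of $u$ and $\zeta=(|x|-R)^+$. The median of $u$, $s-\zeta$, $s+\zeta$ equals $s$ in $B_R$, and equals $u$ on a sphere of radius $R+o(R)$. Using it as a competitor we get $\int_{B_R}|\nabla u|^2\le2W(s)|B_R|+o(R^n)$. Since $W(s)$ can be arbitrarily small, $\fint_{B_R}|\nabla u|^2\to0$.

Let $P=\frac12|\nabla u|^2-W(u)\in W^{2,p}_{loc}$. Then $D^2u\,\nabla u=\nabla P+W'\nabla u$ and $\triangle P=|D^2u|^2-(W')^2$. Hence, where $\nabla u\ne0$,
$$|\nabla u|^2\triangle P\ge|\nabla P|^2+2W'\nabla u\cdot\nabla P,\qquad \dv\frac{\nabla P}{|\nabla u|^2}\ge-\frac{|\nabla P|^2}{|\nabla u|^4}.$$
Fix $\lambda>0$. In $\{P>\lambda\}$ the coefficient $a=P/|\nabla u|^2$ lies between $\lambda/(2\lambda+2\sup W)$ and $\frac12$, and the last inequality gives $\dv(a\nabla P)\ge0$. So $(P-\lambda)^+$ is a subsolution of a uniformly elliptic equation in divergence form. By the local maximum principle,
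$$\sup_{B_R}(P-\lambda)^+\le C(\lambda,W)\fint_{B_{2R}}|\nabla u|^2\to0.\qedhere$$
\end{proof}

{\bf The profile variable.} The potential is positive in the interior of the range of $u$. Indeed, near an interior zero $s$ we would have $|\nabla u|\le C(W)|u-s|$, which forces $u\equiv s$. We choose the origin so that $\nabla u(0)\neq0$ and, as in \cite{ESS,W}, we invert the one-dimensional profile:
$$w(x):=\int_{u(0)}^{u(x)}\frac{ds}{\sqrt{2W(s)}},\qquad m(w):=2W(u).$$
By Lemma \ref{modica}, $w$ is finite and $1$-Lipschitz, and $w(0)=0$. The weight $m$ is bounded and continuous on the interval $T:=w(\R^n)$, and it is positive and $C^1$ in the interior of $T$. Points of $T$ are called \emph{levels}. Where $w$ is an interior level, $w$ is $C^2$ and
\begin{equation}\label{weq}
\triangle w=\frac{m'(w)}{2m(w)}\,(1-|\nabla w|^2).
\end{equation}
Among functions with values in $T$, $w$ minimizes
$$\mathcal J(v,\Omega):=\int_\Omega e(v)\,dx,\qquad e(v):=m(v)\frac{1+|\nabla v|^2}{2}\ge m(v)|\nabla v|.$$
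For an interval $I=[s,t]\subset T$ we write
$$M(I)=M[s,t]:=\int_Im,\qquad \rho(I)=\rho[s,t]:=\int_I\frac1m.$$
Hypothesis \eqref{growth} says that $M(w(\overline B_R))=O(R^\delta)$. Each statement below has a symmetric version, obtained by replacing $w$ with $-w$.

\medskip

{\bf Radial barriers.} In the next lemma the center of the balls is arbitrary.

\begin{lem}\label{rad}
Let $t\le t^*$ be levels and $r,\tau>0$, with $M[t,t^*]\le\tau$ and $m(t^*)\le\tau/r$. There are $b\in[t,t^*]$ with $m(b)\le C\tau/r$, and $\ell\in[0,Cr]$, such that:

a) For each $r_1\ge r$ there is a $1$-Lipschitz function $\Theta:\overline B_{r_1+\ell}\to[t,b]$, equal to $b$ in $B_{r_1}$ and to $t$ on $\p B_{r_1+\ell}$, with
$$\mathcal J(\Theta,\{w<\Theta\})\le\mathcal J(w,\{t\le w<\Theta\})+\frac{C\tau}{r}\,|\{w<t\}\cap B_{r_1+\ell}|.$$

b) If $w\ge t$ in $B_{r+\ell}$, then $w\ge b$ in $B_r$.
\end{lem}

\begin{proof}
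We may take $t^*$ to be the first level $\ge t$ at which $m\le\tau/r$. Then $t^*-t\le r$. Let $p(s)=(3nM[s,t^*]+\tau)/r$, and let $b$ be the first $s\ge t$ with $m(s)\le p(s)+\tau(t^*-s)/r^2$. If $b=t$ we take $\ell=0$ and $\Theta\equiv t$. Otherwise put $q=p+\tau(t^*-b)/r^2$. On $[t,b]$ we have
$$0<q\le C\tau/r,\qquad (m-q)(s)\ge\tau(b-s)/r^2,\qquad m(b)=q(b).$$
Therefore $G(s):=\int_t^s(1-q/m)^{-1/2}$ satisfies $\ell:=G(b)\le Cr$. Define $\Theta=b$ in $B_{r_1}$ and $\Theta=G^{-1}(r_1+\ell-|x|)$ outside.

Let $A'=\sqrt{m(m-q)}\le m$ and $X=-x/\max\{|x|,r_1\}$, so that $\dv X\ge-n/r$. For any $v$ with values in $[t,b]$,
$$e(v)\ge\tfrac12q(v)+\nabla A(v)\cdot X,$$
with equality for $v=\Theta$. We take $v=\max\{t,\min\{w,\Theta\}\}$ and integrate by parts:
\begin{align*}
&\mathcal J(w,\{t\le w<\Theta\})+\tfrac12q(t)|\{w<t\}\cap B_{r_1+\ell}|-\mathcal J(\Theta,\{w<\Theta\})\\
&\qquad\ge\int\frac{q(v)-q(\Theta)}2+(A(\Theta)-A(v))\dv X\,dx\ \ge\ \frac n{2r}\int M[v,\Theta]\,dx.
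\end{align*}
This gives a). In case b), with $r_1=r$, the left side is nonpositive by minimality. Hence $v=\Theta$.
\end{proof}

\begin{lem}\label{weak}
There is $C_0$, depending on $u$, such that for each $R\ge1$ there are levels $t_1\le0\le t_2$ with $M[t_1,t_2]\le C_0R^\delta$ and $m(t_1),m(t_2)\le C_0R^{\delta-1}$.
\end{lem}

\begin{proof}
Here $C$ may depend on $u$. Let $\mu_R$ be the minimum of $m$ on $I_R=w(\overline B_R)$, and let $s\in I_{2R}$ satisfy $m(s)=\mu_{2R}$. We compare $w$ in $B_{2R}$ with the median of $w$ and $s\pm4(|x|-R)^+$, and find
$$\mu_R|B_R|\le2\mathcal J(w,B_R)\le\mu_{2R}|B_R|+CR^{n-1}M(I_{2R}).$$
Since $\mu_R\to0$, a dyadic sum gives $\mu_R\le CR^{\delta-1}$. By symmetry we may assume that $\mu_R$ is attained at a level $t_2\ge0$. We apply Lemma \ref{rad} b) with $t=\min I_R$, $t^*=t_2$, $r=R/C$ and $\tau=CR^\delta$. It gives a level $t_1=b\le w(0)=0$ in $I_R$ with $m(t_1)\le CR^{\delta-1}$.
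\end{proof}

\section{The effective surface tension}

\begin{defn}
Let $R,\kappa>0$. A compact interval $I\subset T$ containing $0$ is \emph{$(R,\kappa)$-locked} if
$$M(I)\rho(I)\le R^2\qquad\mbox{and}\qquad\kappa M(I)\le\min_Im.$$
We denote by $\tau(R,\kappa)$ the largest value of $M(I)$ among such intervals.
\end{defn}

One may think of the level sets as membranes joined by springs. The first condition says that the springs are stiff at length $R$. The second says that they do not break when the membranes have curvature $\kappa$.

A locked interval has length at most $R$ by the Cauchy-Schwarz inequality. Since $\inf m=0$ on both sides of $0$, the maximum is attained. Clearly $0<\kappa\tau(R,\kappa)\le m(0)$, and $\tau$ is nondecreasing in $R$ and nonincreasing in $\kappa$. Moreover, for $\theta\le1$,
\begin{equation}\label{tau}
\tau(\theta R,\theta^{-2}\kappa)\ge\theta^2\tau(R,\kappa),\qquad\mbox{and}\qquad\tau(R,\kappa)\le C_0\kappa^{-\delta}\quad\mbox{if }\kappa\le1.
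\end{equation}
For the first inequality we pass to a subinterval. For the second we use Lemma \ref{weak} at radius $1/\kappa$. A locked interval with $M(I)>C_0\kappa^{-\delta}$ could contain neither $t_1$ nor $t_2$, so it would lie between them, which is impossible.

\begin{defn}
Let $K\ge2$. The pair $(R,\kappa)$ is \emph{$K$-good} if
$$\tau(KR,\kappa/K)\le(1+1/K)\,\tau(R/K,K\kappa).$$
\end{defn}

This condition becomes stronger as $K$ increases.

\begin{defn}\label{flat}
We say that $w$ is \emph{$(R,\kappa)$-flat} if there is a unit vector $e$ such that, with
$$d^\pm(x):=\kappa^{-1}-|x\mp(\kappa^{-1}+\kappa R^2)e|,\qquad q_0:=\kappa\,\tau(R,\kappa),$$
the following holds for all $t\ge0$:
\begin{align*}
d^+&\le t+q_0\,\rho[0,t]&&\mbox{on }\{w\le t\},&&\mbox{if $t\in T$ and $m\ge q_0$ on $[0,t]$,}\\
d^-&\le t+q_0\,\rho[-t,0]&&\mbox{on }\{w\ge-t\},&&\mbox{if $-t\in T$ and $m\ge q_0$ on $[-t,0]$.}
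\end{align*}
\end{defn}

For $t=0$ this says that $\{w=0\}$ passes between two balls of curvature $\kappa$ at distance $\kappa R^2$ from the origin. By \eqref{tau},
\begin{equation}\label{loss}
\mbox{$(R,\kappa)$-flat}\quad\Longrightarrow\quad\mbox{$(\theta R,\theta^{-2}\kappa)$-flat},
\end{equation}
since $d^\pm$ decrease and $q_0$ does not.

\begin{prop}[Improvement of flatness]\label{imp}
There are $\theta,\bar\eps\in(0,1)$ and $K$, depending only on $n$, such that if $\kappa R\le\bar\eps$, the pair $(R,\kappa)$ is $K$-good and $w$ is $(R,\kappa)$-flat, then $w$ is $(\theta R,\theta^{-1/2}\kappa)$-flat.
\end{prop}

\begin{prop}[Initial flatness]\label{init}
Assume \eqref{dim}. For each $\bar\eps\in(0,1)$ there is $K=K(n,\bar\eps)$ such that $w$ is $(R,\bar\eps/R)$-flat whenever $(R,\bar\eps/R)$ is $K$-good.
\end{prop}

\begin{proof}[Proof of Theorem \ref{GM}]
Fix $\theta,\bar\eps,K$ for which both propositions hold. Given a large integer $N$, let $R_i=\theta^{i-N}$ and $\kappa_i=\eps_i/R_i$ for $0\le i\le N$, where $\eps_0=\bar\eps$ and
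$$\eps_{i+1}=\begin{cases}\theta^{1/2}\eps_i&\mbox{if $(R_i,\kappa_i)$ is $K$-good,}\\ \min\{\bar\eps,\eps_i/\theta\}&\mbox{otherwise.}\end{cases}$$
By induction, using the two propositions and \eqref{loss}, for each $i$ either $\eps_i=\bar\eps$ or $w$ is $(R_i,\kappa_i)$-flat.

We bound the number $N'$ of indices that are not good. In both cases $\kappa_{i+1}\ge\theta^{-1/2}\kappa_i$, so $\tau_i:=\tau(R_i,\kappa_i)$ is nonincreasing. Fix $l$ with $\theta^{-l/2}\ge K$. If $i\in[l,N-l]$ is not good, then $\tau_{i-l}>(1+1/K)\tau_{i+l}$. Also $\tau_N\ge\tau(1,\bar\eps)$, and $\tau_0\le C_0(\bar\eps\theta^N)^{-\delta}$ by \eqref{tau}. Hence
$$N'\le C+C\log(\tau_0/\tau_N)\le C_1\delta N+C(u),$$
with $C_1=C_1(n)$. If $C_1\delta\le\frac16$, then $\eps_N\le\theta^{(N-3N')/2}\to0$ as $N\to\infty$.

Thus $w$ is $(1,\kappa)$-flat for a sequence $\kappa\to0$. Along it $q_0\le\kappa\sup m\to0$, and we may assume that the directions converge to some $e$. Near the origin we obtain $w\ge x\cdot e$ where $x\cdot e>0$, and $w\le x\cdot e$ where $x\cdot e<0$. As $w$ is $1$-Lipschitz, $w=x\cdot e$ near the origin. The derivatives of $u$ in directions orthogonal to $e$ then vanish identically, by unique continuation.
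\end{proof}

{\bf Normalization at a good pair.} Both propositions are proved by compactness, along sequences in which $W$ varies too. Let $(R,\kappa)$ be $K$-good with $\eps:=\kappa R\le1$, and let $I=[t_-,t_+]$ realize $\tau(R/K,K\kappa)$. We replace $w$ by $w(Rx)/R$ and $m$ by $Rm(Rt)/M(I)$, which corresponds to rescaling $u$ and $W$. Then $R=1$, $\kappa=\eps$ and
\begin{equation}\label{N1}
M(I)=1,\quad\rho(I)\le K^{-2},\quad|I|\le K^{-1},\quad m\ge K\eps\ \mbox{ on }I,\quad\eps\le q_0\le2\eps.
\end{equation}
Extend $I$ to the right as long as it remains $(K,\eps/K)$-locked. At the last point one of the two defining inequalities is an equality. This gives a level $t^*>t_+$ with
\begin{equation}\label{N2}
M[t_+,t^*]\le\frac1K,\qquad\mbox{and either}\quad m(t^*)\le\frac{2\eps}K\quad\mbox{or}\quad\rho[t_+,t^*]\ge\frac{K^2}4.
\end{equation}
On any interval $\rho\le M/(\min m)^2$, so in both cases $m\le2/K$ somewhere in $[t_+,t^*]$. Arguing in the same way on the left, we find interior levels $s_-\le t_-$ and $s_+\ge t_+$ with
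\begin{equation}\label{N3}
m(s_\pm)\le2/K,\qquad M[s_-,t_-]\le1/K,\qquad M[t_+,s_+]\le1/K.
\end{equation}

\section{Convergence to minimal surfaces}

In this section we prove Proposition \ref{init}. The levels outside $[s_-,s_+]$ may carry far more energy than those inside, so we first localize the minimality of $w$ to an interval of levels.

\subsection{Comparison with the Plateau problem}

Almost every level $t'$ is \emph{generic}, meaning that $\{w>t'\}$ has locally finite perimeter and $|\{w=t'\}|=0$. Fix a generic $t'$ and an open ball $B$. Let $F$ minimize the perimeter in a neighborhood of $\overline B$ among the sets that agree with $\{w>t'\}$ outside $B$. We represent $F$ and its complement $Z$ by open sets, equal to $\{w>t'\}$ and $\{w<t'\}$ outside $\overline B$, and separated in $B$ by the support of the perimeter measure. We use three facts, each of which holds also with the roles of $F$ and $Z$ exchanged.

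\smallskip

(i) If $w>t'$ on a closed cap cut from $\overline B$ by a hyperplane, then $Z$ misses the interior of the cap. Otherwise, removing the cap from $Z$ would lower the perimeter. In particular $w\le t'$ on $\overline Z\setminus B$.

(ii) If $0<\sigma\le s-t'$ then, in any sufficiently large ball,
$$\Per\big(\{w<s\}\cup\{\dist(\cdot,Z)<\sigma\}\big)\le\Per(\{w<s\}).$$
Indeed, let $|\xi|<\sigma$. Since $w$ is $1$-Lipschitz, any set $A\supset\{w<s\}$ contains the part of $Z+\xi$ outside $B+\xi$. By minimality $\Per(Z+\xi)\le\Per(A\cap(Z+\xi))$, hence $\Per(A\cup(Z+\xi))\le\Per(A)$. We iterate over a dense sequence of $\xi$ and use lower semicontinuity.

(iii) Let $\mathcal U$ be the set of $x\notin\overline Z$ which have a nearest point of $\overline Z$ in $B$. For every Borel function $g\ge0$,
$$\int_{\mathcal U}g(\dist(x,Z))\,dx\le\Per(F,B)\int_0^\infty g.$$
Indeed, such a nearest point has a tangent ball, so it is a regular point of the minimal surface $\p F$ (see \cite{G}). The normal map at distance $\sigma$ has Jacobian $\prod(1-\sigma\kappa_i)$, where $\kappa_i$ are the principal curvatures. This is at most $1$, because the factors are nonnegative and $\sum\kappa_i=0$.

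\begin{lem}\label{plateau}
Let $t''>t'$ be a level and $D:=t'+\dist(\cdot,Z)$. Let $V:\R^n\to[t',t'']$ be $1$-Lipschitz, with $V=t'$ outside $B$. Then
\begin{align*}
\mathcal J(w,\{t'<w<V\})\le{}&\mathcal J(V,\{\max\{w,t'\}<V\le D\})\\&+M[t',t'']\Per(F,B)+m(t')\,|F\,\Delta\,\{w>t'\}|.
\end{align*}
\end{lem}

\begin{proof}
For small $\lambda>0$ let $v=\min\{w,\ t'+(1+\lambda)\dist(\cdot,Z)\}$. By (i), the set $\{v<w\}\setminus\overline Z$ lies in $\mathcal U$. It is therefore within distance $O(1/\lambda)$ of $B$, and it has measure $O(1/\lambda)$ by (iii). On this set
$$e(v)=m(v)|\nabla v|+\tfrac12\lambda^2m(v),$$
and the last term contributes $O(\lambda)$ to the energy. By (ii) for $s>t''$ and the coarea formula,
$$\int_{\{t''<v<w\}}m(v)|\nabla v|\,dx\le\int_{\{v<w,\ w>t''\}}m(w)|\nabla w|\,dx.$$
We combine this with $\mathcal J(w,\{v<w\})\le\mathcal J(v,\{v<w\})$ and let $\lambda\to0$:
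\begin{equation}\label{p1}
\mathcal J(w,\{D<w\le t''\})\le\int_{\{t'<D<w,\ D\le t''\}}m(D)\,dx+m(t')|Z\cap\{w>t'\}|.
\end{equation}

Next let $V_1=\min\{V,D\}$, which equals $t'$ outside $F\cap B$. We use the competitor $\max\{w,\ V_1-(1+\lambda)\dist(\cdot,F)\}$. The same argument cancels the levels below $t'$ and gives
\begin{equation}\label{p2}
\mathcal J(w,\{t'<w<V_1\})\le\mathcal J(V_1,\{\max\{w,t'\}<V_1\})+m(t')|F\cap\{w<t'\}|.
\end{equation}
Finally, $e(w)=m(D)$ a.e.\ on $\{t'<w=D<V\}$. We add the integral of this identity to \eqref{p1} and \eqref{p2}. The function $m(D)$ is then integrated over three disjoint sets. On each of them $t'<D\le t''$, and $D<w$ or $D<V$. So they lie in $\mathcal U$, and (iii) completes the proof.
\end{proof}

\begin{lem}[Convergence of the energy]\label{conv}
Consider a sequence of pairs $(w,m)$ as in Section 2, with levels $t'<t''$ such that
$$t''-t'\to0,\qquad m(t'),\,m(t'')\to0,\qquad M[t',t'']\to1.$$
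Let $E$ be an open set with $|\p E|=0$. Assume that eventually $w>t''$ on each compact subset of $E$, and $w<t'$ on each compact subset of $\R^n\setminus\overline E$. Then $E$ minimizes perimeter, and $e(w)\chi_{\{t'<w<t''\}}\,dx\rightharpoonup|\nabla\chi_E|$.
\end{lem}

\begin{proof}
After increasing $t'$ slightly we may assume that it is generic. Take a ball $B$ with $\HH(\p B\cap\p E)=0$, and apply Lemma \ref{plateau} to $V=\min\{t'',t'+\dist(\cdot,B^c)\}$.

The first term on the right tends to $0$. Indeed, the set $\{V=t''\}$ contributes at most $m(t'')|B|$. The rest of the domain of integration lies in a thin shell along $\p B$. It eventually avoids a fixed neighborhood of any point of $\p B\cap E$, where $w>V$, and of any point of $\p B\setminus\overline E$, where $D=t'$ by (i). We conclude by integrating $m(V)$ in polar coordinates.

The last term also tends to $0$, and $\Per(F,B)\le\HH(\p B)$. So the measures are locally bounded; let $\mu$ be a weak limit. Since $e(w)\ge m(w)|\nabla w|$, lower semicontinuity gives $|\nabla\chi_E|\le\mu$. If $E'\Delta E\Subset B$, we compare $F$ with the set which equals $E'$ in $B$ and $\{w>t'\}$ outside, and get
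$$\Per(E,B)\le\mu(B)\le\limsup\Per(F,B)\le\Per(E',B).$$
Thus $E$ is minimizing, and the choice $E'=E$ gives $\mu=|\nabla\chi_E|$.
\end{proof}

\subsection{Density estimates}

The next inequality replaces the density estimates of Caffarelli and C\'ordoba \cite{CC}. It holds at all small scales, with a constant independent of $W$.

\begin{lem}\label{cacc}
Assume \eqref{N1} and \eqref{N3}. For all $t\in(s_-,s_+]$ and all balls of radius $r\le K$,
\begin{equation}\label{cac}
\mathcal J(w,B_r\cap\{s_-<w<t\})\le\frac Cr\,|B_{Cr}\cap\{w<t\}|.
\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal A=|B_{Cr}\cap\{w<t\}|$, with $C$ large. If $[t-2r,t+r]\subset[s_-,s_+]$, put $\tau_t=2M[t-2r,t+r]$. Otherwise put $\tau_t=4$.

We choose levels $t'<t\le t^*$ in $[s_-,s_+]$, with $t'$ generic, at which $m\le\tau_t/r$. We take $t^*\in[t,t+r]$ by averaging, or $t^*=s_+$ if $t+r>s_+$. Likewise we take $t'\in[t-2r,t-r)$ by averaging, or $t'$ arbitrarily close to $s_-$ if $t-2r<s_-$. Note that $M[t',t^*]\le\tau_t$.

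Let $\Theta$ be given by Lemma \ref{rad} a) with $\tau=\tau_t$. Extend it to a function $V$ by setting $V=\max\{t',\,t+r_1+\ell-|x|\}$ outside $B_{r_1+\ell}$. The energy of $V$ in $\{\max\{w,t'\}<V\}\setminus B_{r_1+\ell}$ is at most
$$\int_{t'}^tm(s)\,\HH(\p B_{r_1+\ell+t-s}\cap\{w<t\})\,ds,$$
and this is at most $\tau_t\mathcal A/r$ for some $r_1\in[r,2r]$.

Next choose a concentric ball $B\supset\{V>t'\}$, of radius at most $Cr$, with $\HH(\p B\cap\{w\le t'\})\le\mathcal A/r$. Comparing $F$ with $F\cup B$ we find $\Per(Z\cap B)\le2\mathcal A/r$, and so $|F\,\Delta\,\{w>t'\}|\le C\mathcal A$. Lemmas \ref{plateau} and \ref{rad} now give
$$\mathcal J(w,\{t'<w<V\})\le\mathcal J(w,\{t\le w<\Theta\})+C\tau_t\mathcal A/r.$$
Hence $\mathcal J(w,B_r\cap\{t'<w<t\})\le C\tau_t\mathcal A/r$. We add these inequalities for the levels $t,t-r,t-2r,\dots$ above $s_-$, and use that $\sum_j\tau_{t-jr}\le C$.
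\end{proof}

Let $f:=M([s_-,s_+]\cap(-\infty,w])$, so that $0\le f\le1+2/K$. A covering argument turns \eqref{cac} into
$$\int_{B_{r'}}|\nabla(k-f)^+|\,dx\le\frac C{r-r'}\,|B_r\cap\{f<k\}|,\qquad r'<r\le1,\quad 0<k<1.$$
We run De Giorgi's iteration. Let $a_i=r^{-n}|\{f<\frac12+2^{-i-2}\}\cap B_{(1+2^{-i})r/2}|$. The Sobolev inequality gives $a_{i+1}^{(n-1)/n}\le C4^ia_i$, so $a_i\to0$ if $a_0$ is small. That is, for $r\le1$,
\begin{equation}\label{dens}
|\{f<3/4\}\cap B_r|\le cr^n\quad\Longrightarrow\quad f\ge1/2\ \mbox{ in }B_{r/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{init}]
Consider a normalized sequence with $\eps=\bar\eps$ and $K\to\infty$. It suffices to show that $w$ is $(1,\bar\eps)$-flat along a subsequence. Let $t''$ be the first level above $t_+$ at which $m=K^{-1/2}$, and define $t'<t_-$ in the same way. By \eqref{N1} and \eqref{N3}, $t''-t'\le3K^{-1/2}$ and $M[t',t'']\to1$.

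By \eqref{cac} with $t=s_+$, the functions $f$ are bounded in $BV_{loc}$. Also $|\{w\in I\}\cap B_r|\to0$, since $m\ge K\bar\eps$ on $I$. Hence $f\to\chi_E$ in $L^1_{loc}$ along a subsequence, for some set $E$.

Suppose that $|B_r(x)\setminus E|<cr^n$ for some $r\le1$. By \eqref{dens}, eventually $w\ge t_-$ in $B_{r/2}(x)$. We apply Lemma \ref{rad} b) twice, with $t^*=s_+$. With $t=t_-$ and $\tau=2$ we get $w\ge b$ in $B_{r/C}(x)$, where $m(b)\le C/r<K\bar\eps$. Hence $b>t_+$. With $t=t_+$ and $\tau=2/K$ we then get $w\ge b'$ in $B_{r/C^2}(x)$, where $m(b')\le C/(Kr)<K^{-1/2}$. Hence $w>t''$ in a fixed neighborhood of $x$.

The symmetric statement holds for the complement of $E$. So $E$ has an open representative for which the hypotheses of Lemma \ref{conv} hold; here $|\p E|=0$ by the Lebesgue density theorem. Moreover $0\in\p E$, since $w(0)=0$. Thus $E$ is a nontrivial perimeter minimizer.

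Such a set is a half-space if $n\le7$, and also if $n=8$ and $E+se_n\subset E$ for all $s>0$, by the theorems of Simons and De Giorgi (see \cite[Chapter 17]{G}). So $E=\{x\cdot e>0\}$. The closed balls $\{d^\pm\ge0\}$ are compact subsets of $\{\pm x\cdot e>0\}$, so eventually $w>t''$ on the first and $w<t'$ on the second. Since $q_0\ge\bar\eps>K^{-1/2}$, only levels in $(t',t'')$ occur in Definition \ref{flat}, and $w$ is $(1,\bar\eps)$-flat.
\end{proof}

\section{Improvement of flatness}

We now prove Proposition \ref{imp}. Consider a normalized sequence with $\eps\to0$ and $K\to\infty$, in which $w$ is $(1,\eps)$-flat in the direction $e_n$. It suffices to find $\theta=\theta(n)$ such that $w$ is $(\theta,\theta^{-1/2}\eps)$-flat along a subsequence. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this sequence, and may depend on the fixed parameters $L,\Lambda$ below.

Since $w$ is $1$-Lipschitz, flatness gives
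\begin{equation}\label{old}
\begin{aligned}
d^+&\le w&&\mbox{where }w\le0,\\
d^+&\le w+q_0\,\rho[0,w]\le2w&&\mbox{where $w\ge0$ and $m\ge q_0$ on $[0,w]$.}
\end{aligned}
\end{equation}
On the set $\mathcal W:=\{w\in I,\ |x_n|\le1\}$ we define $\psi:=(x_n-w)/\eps$. By \eqref{N1}, \eqref{old} and its symmetric version, $|\psi|\le1+\frac12|x'|^2+o(1)$ locally uniformly. Also $\mathcal W$ eventually meets all vertical lines over any bounded set. Along a subsequence the sets $\{(x',\psi(x)):x\in\mathcal W\}$ converge locally to a closed set. Let $v^+(x')$ and $v^-(x')$ be its largest and smallest heights over $x'$. Then $v^+$ and $-v^-$ are upper semicontinuous, and
$$|v^\pm|\le1+\tfrac12|x'|^2,\qquad v^-(0)\le0\le v^+(0).$$

\subsection{Sliding barriers}

Fix $L\ge1$ and $\Lambda\ge100$, and put $\RR=1/(\Lambda\eps)$. We use two choices of parameters:
$$\alpha=20,\quad\sigma=\tfrac12,\qquad\mbox{or}\qquad\alpha=\Lambda,\quad\sigma\in[\tfrac1{10},\tfrac9{10}].$$
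Choose a $C^1$ function $\beta\ge0$ on the levels below $t^*$, independent of $\sigma$, such that
$$\beta=0\ \mbox{ below }t_-,\quad\beta'\le2\alpha\eps m,\quad\beta(t_+)=(2\alpha-1)\eps,\quad\beta'=-5n\Lambda\eps m\ \mbox{ on }[t_+,t^*].$$
Set $q:=\beta-2\alpha\sigma\eps$. Then $|q|\le2\alpha\eps$ and $q<0$ below $t_-$. For large $K$, \eqref{N1} and \eqref{N2} give $q/m=o(1)$ on $I$, and $q\ge18\eps$ on $[t_+,t^*]$.

Let $b\in(t_+,t^*]$ be the first level at which $m=q$. If there is none, let $b=t^*$; in this case $\rho[t_+,b]\ge K^2/4$ by \eqref{N2}. In both cases $b\le\frac1K+\frac1{18K\eps}=o(\RR)$. On the closed set $\{w\le b\}$ we define
$$z:=G(w),\qquad G(t):=\int_0^t(1-q/m)^{-1/2},$$
where $G(b)=+\infty$ is allowed. We have $G(t)=t+o(\eps)$ on $I$, $G'\le1$ below $t_-$, and $G'\ge1+9\eps/m$ on $[t_+,b)$. Hence \eqref{old} gives
\begin{equation}\label{zd}
z\ge d^++7\eps\,\rho[t_+,\max\{w,t_+\}]-o(\eps)\qquad\mbox{on }\{w\le b\}.
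\end{equation}
We compare $z$ with the functions
$$d_y(x):=\RR-|x-y|,\qquad y=(y',\RR+\phi),\quad|y'|\le L,\quad|\phi|\le C_L\eps,$$
where $C_L=2+2L^2$. We write $s=|x-y|$ and $\nu=(y-x)/s$.

\begin{lem}\label{contact}
For each $y'$ there is a largest $\phi=\phi(y')\in[-C_L\eps,C_L\eps)$ for which $z\le d_y$ at some point of $\{w\le b\}$. For this value $z\ge d_y$ on $\{w\le b\}$, and each point $x$ of equality satisfies
\begin{gather}
t_-<w<t_+,\quad s=\RR+o(1),\quad\nu=e_n+O(\eps),\quad x_n=o(1),\quad|x'-y'|\le\frac{C(L)}{\sqrt\Lambda},\label{c1}\\
\nabla z=\nu,\qquad N:=D^2(z-d_y)\ge0,\qquad\triangle z\le(\alpha+o(1))\eps.\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Let $x$ be any point with $w\le b$ and $z\le d_y$. Let $a=(\eps^{-1}+\eps)e_n-y$ be the vector from $y$ to the center of the ball $\{d^+>0\}$, and $\nu_0=a/|a|$. The identity $|a+s\nu|^2=(|a|+s)^2-s|a||\nu-\nu_0|^2$ gives
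\begin{equation}\label{geo}
d_y-d^+\le(C_L-1)\eps-\phi-\frac{s|a|}{2(s+|a|)}|\nu-\nu_0|^2.
\end{equation}
By \eqref{old}, $d^+(x)\le2b=o(\RR)$, so $s\ge\RR/2$. Also $|a|\ge\RR$ and $|\nu_0-e_n|\le C(L)\eps$. Comparing \eqref{zd} with \eqref{geo}, we find that $\phi<C_L\eps$, that
\begin{equation}\label{nu}
|\nu-e_n|\le C(L)\sqrt\Lambda\,\eps,
\end{equation}
and that $\rho[t_+,w]\le C(L)$ if $w\ge t_+$. In particular $w(x)=b$ is possible only if $m(b)=q(b)$.

If $w\le0$ we also have $z-w\le d_y-d^+\le2C_L\eps$. Since $m$ is bounded and $q$ is a negative constant below $t_-$, this bounds $w$ from below. So, for each member of the sequence, the points $x$ stay in a compact set. For $\phi=-C_L\eps$ such a point exists, namely $x=(y',-(1+L^2)\eps)$, where $d^->0$ and $z<0<d_y$. Hence $\phi(y')$ is well defined and upper semicontinuous, and $z\ge d_y$ for this value.

Let $x$ be a point of equality, and suppose that $w(x)=b$. Since $m-q$ is $C^1$ and vanishes at $b$, the difference $G(b)-G(t)$ is at least a multiple of $\sqrt{b-t}$ near $b$. Thus $w\ge b-C'((d_y(x)-d_y)^+)^2$ near $x$, for some $C'$. It follows that $\nabla w(x)=0$ and that $D^2w(x)\ge0$ on a half-space of directions, hence in all directions. But $m'(b)\le q'(b)<0$, which contradicts \eqref{weq}.

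So $w(x)<b$. As a function of $u$, $z$ has derivative $(m-q)^{-1/2}$. Hence $z$ is $C^1$ near $x$, $\nabla z=\nu$, and $|\nabla u|^2=m-q$ at $x$. Lemma \ref{modica} gives $q(w)\ge0$, so $w>t_-$. Then $z$ is $C^2$ near $x$ and $N\ge0$. Using \eqref{weq} and $|\nabla w|^2=1-q/m$, we compute
$$-\frac{n-1}s\le\triangle z=G'\triangle w+G''|\nabla w|^2=\frac{q'}{2m}\Big(1-\frac qm\Big)^{-1/2}.$$
If $w\ge t_+$, the right side is at most $-5n/(2\RR)$, which contradicts $s\ge\RR/2$. So $w<t_+$, and \eqref{c2} follows. Finally $s=\RR-z=\RR+o(1)$, and $x=y-s\nu$ together with \eqref{nu} gives the rest of \eqref{c1}.
\end{proof}

On bounded subsets of $\mathcal W$ we have
\begin{equation}\label{exp}
d_y-z=\eps\psi-\phi-\tfrac12\Lambda\eps|x'-y'|^2+o(\eps).
\end{equation}
The contact points lie in $\mathcal W$. Therefore, uniformly in $y'$ and $\sigma$,
\begin{equation}\label{sup}
\frac{\phi(y')}\eps\to v_\Lambda(y'):=\max_{x'}\Big\{v^+(x')-\frac\Lambda2|x'-y'|^2\Big\}.
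\end{equation}

\subsection{The limiting interface}

\begin{lem}\label{sub}
$\triangle v^+\ge-21$ and $\triangle v^-\le21$ in the viscosity sense.
\end{lem}

\begin{proof}
Take $\alpha=20$ and $\sigma=\frac12$. Near a contact point $x$ for $y'$, the level set of $z$ through $x$ is the graph of a $C^2$ function $g$ with $\nabla g(x')=O(\eps)$. By \eqref{c2}, $|D^2z|=O(\eps)$ and $z_{\nu\nu}=N\nu\cdot\nu\ge0$. Hence
$$\triangle g(x')=-(\triangle z-z_{\nu\nu})+o(\eps)\ge-21\eps.$$
Translating $x$ along this graph, and $y$ by the same vector, preserves the equality $z(x)=d_y(x)$. So $\phi(y'+\xi)\ge\phi(y')+g(x'+\xi)-g(x')$ for small $\xi$, and $\triangle\phi\ge-21\eps$ in the viscosity sense. We pass to the limit by \eqref{sup}, and then use that $v_\Lambda$ decreases to $v^+$ as $\Lambda\to\infty$. The statement for $v^-$ is symmetric.
\end{proof}

\begin{lem}\label{abp}
$v^+=v^-$.
\end{lem}

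\begin{proof}
By Lemma \ref{sub}, each of $v^\pm$ is at every point the limit of its averages on small balls. So it suffices to prove equality almost everywhere. If it fails, there are numbers $c_1>c_2$, a ball $B'\subset\{|y'|<L\}$ for some $L$, and a compact set $S\subset B'$ such that
$$|S|\ge\tfrac9{10}|B'|,\qquad v^+\ge c_1>c_2\ge v^-\quad\mbox{on }S.$$
Take $\alpha=\Lambda$, and let $\mathcal C^+$ be the set of all contact points for $y'\in S$ and $\sigma\in[\frac1{10},\frac9{10}]$. We write $z_\sigma$ to show the dependence on $\sigma$. With $Q:=m(w)(1-|\nabla w|^2)$ we have
\begin{equation}\label{Q}
Q-q(w)=(m-q)(1-|\nabla z_\sigma|^2).
\end{equation}
So a contact point determines its parameters, through the map $\Phi(x)=(y'(x),\sigma(x))$ given by
$$\sigma(x)=\tfrac12\RR\,(\beta(w)-Q),\qquad y(x)=x+(\RR-z_{\sigma(x)}(x))\frac{\nabla w}{|\nabla w|}.$$
This map is $C^1$ near $\mathcal C^+$, and $\Phi(\mathcal C^+)=S\times[\frac1{10},\frac9{10}]$.

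Let $\Pi$ be the projection onto $\nu^\perp$, so that $D^2d_y=-\Pi/s$. At a contact point, \eqref{Q} gives
$$\nabla\sigma=\RR(m-q)N\nu,\qquad Dy=s\,\Pi N-(\p_\sigma z_\sigma)\,\nu\otimes\nabla\sigma.$$
The last term does not affect $\det D\Phi$. By \eqref{c1} and \eqref{c2}, $N\ge0$ and $\operatorname{tr}N\le(n+o(1))/\RR$. The arithmetic-geometric mean inequality gives
$$|\det D\Phi|=\nu_n\,s^{n-1}\RR\,(m-q)\det N\le(1+o(1))\,m(w).$$
Since $|\nabla w|=1+o(1)$ on $\mathcal C^+$, the area formula yields
$$\mathcal J(w,\mathcal C^+)\ge\tfrac8{10}|S|-o(1).$$
The symmetric construction gives a set $\mathcal C^-$ with the same bound. By \eqref{exp} and \eqref{sup}, $\psi\ge c_1-o(1)$ on $\mathcal C^+$ and $\psi\le c_2+o(1)$ on $\mathcal C^-$, so the two sets are disjoint. Both lie in $\{t_-<w<t_+\}$, within distance $C(L)\Lambda^{-1/2}+o(1)$ of $B'\times\{0\}$.

For an upper bound, let $t''$ be the first level $\ge t_+$ at which $m\le\max\{\eps,1/K\}^{1/2}$, and define $t'\le t_-$ in the same way. By \eqref{N1} and \eqref{N3}, $t''-t'\to0$, $M[t',t'']\to1$ and $m\ge q_0$ on $[t',t'']$. By flatness, Lemma \ref{conv} applies with $E=\{x_n>0\}$. We conclude that
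$$\tfrac{144}{100}|B'|\le\big|\{x':\dist(x',B')\le C(L)\Lambda^{-1/2}\}\big|,$$
which is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{imp}]
The function $v=v^\pm$ satisfies $|\triangle v|\le21$, $|v|\le1+\frac12|x'|^2$ and $v(0)=0$. By interior estimates, $p=\nabla v(0)$ satisfies $|p|\le C$ and
$$|v-p\cdot x'|\le C(|x'|^{7/4}+|x'|^2).$$
Hence, for $\Lambda=\Lambda(n)$ large,
$$v_\Lambda(-p/\Lambda)+\frac{|p|^2}{2\Lambda}=\max\Big\{v-p\cdot x'-\frac\Lambda2|x'|^2\Big\}\le C\Lambda^{-7}<\Lambda^{-3}.$$
We set $\theta=\Lambda^{-2}$, and check that $w$ is $(\theta,\Lambda\eps)$-flat in the direction $e$ of the vector $(-\eps p,1)$. By symmetry we consider only the upper ball. Its center $y=(\RR+\Lambda^{-3}\eps)e$ satisfies
$$y'=-\frac p\Lambda+o(1),\qquad\frac{y_n-\RR}\eps=\Lambda^{-3}-\frac{|p|^2}{2\Lambda}+o(1).$$
Take $L=1$, $\alpha=20$, $\sigma=\frac12$. By \eqref{sup}, eventually $\phi(y')<y_n-\RR\le C_L\eps$. Thus $d_y<z$ on $\{w\le b\}$.

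The new value of $q_0$ is $q_1=\Lambda\eps\,\tau(\theta,\Lambda\eps)$. Since $I$ is $(\theta,\Lambda\eps)$-locked, $q_1\ge\Lambda\eps\ge2|q|$. Let $t\ge0$ be a level with $m\ge q_1$ on $[0,t]$, and let $w(x)\le t$. If $t\le b$, then
$$d_y(x)\le G(t)\le t+q_1\rho[0,t].$$
If $t>b$, then $m(b)>q(b)$, so $\rho[0,t]\ge K^2/4$. By \eqref{geo} and the flatness hypothesis,
$$d_y(x)\le d^+(x)+2C_L\eps\le t+2\eps\rho[0,t]+2C_L\eps\le t+q_1\rho[0,t].\qedhere$$
\end{proof}

\section{Potentials with decaying tails}

In this section we assume \eqref{tail}, and constants may depend on $W$. Note that $W\in L^1(\R)$, and that $|W'|^2\le CW$ since $W\ge0$ and $W''$ is bounded.

\begin{lem}\label{harm}
Let $u$ minimize $J$ in $B_r$, $r\ge1$, and let $h_r$ be its harmonic replacement. Then $\fint_{B_r}|\nabla(u-h_r)|^2\le Cr^{-2/3}$.
\end{lem}

\begin{proof}
Let $\eta=(1-|x|/r)^{3/4}$. Comparing $u$ with $h_r+s\eta$ gives
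$$\int_{B_r}|\nabla(u-h_r)|^2\le Cs^2r^{n-2}+2\int_{B_r}W(h_r+s\eta).$$
The average of the last integral over $s\in(0,r^{2/3})$ is at most $r^{-2/3}\|W\|_{L^1}\int_{B_r}\eta^{-1}\le Cr^{n-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $u=o(|x|^2)$ be a global minimizer. By Lemma \ref{harm}, $|\nabla h_{2r}-\nabla h_r|\le Cr^{-1/3}$ in $B_{r/2}$. So $\nabla h_r$ converges along dyadic radii. The limit is a constant vector $a$, because $D^2h_r\to0$ locally by the growth of $u$. The same argument applies at every center, and gives
$$\fint_{B_r(x)}|\nabla u-a|^2\le Cr^{-2/3},\qquad r\ge1.$$
Letting $r\to\infty$ shows that $a$ is independent of $x$. As $\triangle u$ is bounded, $u$ is globally Lipschitz, and the Poincar\'e inequality on dyadic balls gives
\begin{equation}\label{lin}
|u(x+\xi)-u(x)-a\cdot\xi|\le C(1+|\xi|^{2/3})\qquad\mbox{for all }x,\xi.
\end{equation}

{\it Case 1: $a=0$.} Then $u=o(|x|)$, and Lemma \ref{modica} gives $|\nabla u|\le C(1+|u|)^{-\gamma_0/2}$. Hence $u=O(|x|^{2/(2+\gamma_0)})$, and the integral in \eqref{growth} is $O(|x|^{(2-\gamma_0)/(2+\gamma_0)})=O(|x|^\delta)$. Theorem \ref{GM} applies.

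\smallskip

{\it Case 2: $a\ne0$.} We use the sliding method, as in \cite{BHM}. Fix $\xi$ with $a\cdot\xi>0$. By \eqref{lin}, $u(\cdot+\lambda\xi)\ge u$ for all large $\lambda$. Let $\lambda_0\ge0$ be the least number such that this holds for all $\lambda\ge\lambda_0$, and suppose that $\lambda_0>0$. Since $u$ is Lipschitz, $u(x_j+\lambda_0\xi)-u(x_j)\to0$ along some sequence $x_j$.

A limit $\tilde u$ of $u(x_j+\cdot)-u(x_j)$ is either harmonic or solves $\triangle\tilde u=W'(\tilde u+s)$ for some $s$. By the strong maximum principle $\tilde u$ has period $\lambda_0\xi$, which contradicts \eqref{lin}. So $u$ is nondecreasing in every direction $\xi$ with $a\cdot\xi>0$, and it depends only on $a\cdot x$.

\smallskip

{\it An example with quadratic growth.} It suffices to take $n=3$, since adding dummy variables preserves minimality. Let $h=x_1^2+x_2^2-2x_3^2$, let $u_R$ minimize $J$ in $B_R$ with boundary data $h$, and put $g=u_R-h$. Integrating along lines on which $h$ has slope comparable to $r$, we find
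\begin{equation}\label{ann}
\int_{B_{2r}\setminus B_r}W(h)\le Cr.
\end{equation}
Hence $\int_{B_R}|\nabla g|^2\le2\int_{B_R}W(h)\le CR$, and $\fint_{B_R}|g|\le C$. As above, Lemma \ref{harm} gives $\fint_{B_r(x)}|\nabla g|^2\le Cr^{-2/3}$ for $x\in B_{R/2}$ and $1\le r\le R/4$, and so $|\nabla g|\le C$ in $B_{R/2}$. Therefore \eqref{ann} holds also for $u_R$ inside $B_{R/2}$.

Let $\Gamma=\chi(x/R)/(4\pi|x|)$, where $\chi\in C_c^\infty(B_{1/2})$ equals $1$ in $B_{1/4}$. Green's formula gives $|g(0)|\le C+|\int\Gamma\,W'(u_R)|$. Outside $B_1$ we write
$$W'(u_R)=X\cdot\nabla(W(u_R))-W'(u_R)\,X\cdot\nabla g,\qquad X=\nabla h/|\nabla h|^2.$$
We integrate the first term by parts. For the second we use $|W'|^2\le CW$ and the Cauchy-Schwarz inequality. A dyadic annulus of radius $r$ then contributes at most $C(r^{-2}+r^{-1/3})$. So $|g(0)|\le C$, and a subsequence of the $u_R$ converges in $C^1_{loc}$ to a global minimizer $u$ with $|\nabla(u-h)|\le C$. It grows quadratically and is not one-dimensional.
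\end{proof}

\section{Monotone solutions}

\begin{proof}[Proof of Theorem \ref{Main3}]
Let $\lambda^-<\lambda^+$ be the limits of $u$. Those which are finite are critical points of $W$. As in \cite{AAC,SZ}, $u$ minimizes $J$ in each ball among functions with values between $\lambda^-$ and $\lambda^+$. Indeed, a minimizer in this class solves \eqref{EL}, and it takes values in $(\lambda^-,\lambda^+)$ by the strong maximum principle. The graphs of the translates $u(\cdot+se_n)$ foliate $\R^n\times(\lambda^-,\lambda^+)$, and sliding them from both sides shows that the minimizer is $u$.

If \eqref{growth} holds, in particular if $u$ is bounded, we conclude by Theorem \ref{GM}. Otherwise \eqref{tail} holds, and we may assume that $\lambda^+=+\infty$. The competitors $h_r+s\eta$, $s>0$, of Lemma \ref{harm} are then admissible. So the proof of Theorem \ref{Main2} applies without change, now for $n\le8$.

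It remains to consider $W=W_\gamma$ when $\{u=0\}$ is an entire graph. As $s\to+\infty$ the translates $u(\cdot+se_n)$ increase, have bounded Laplacian, and are eventually positive on any given ball. By the Harnack inequality their limit is either identically $+\infty$ or a finite positive solution $\bar u$. In the second case $\bar u$ is stable, as a limit of monotone solutions. Suitable translates of $\bar u$ converge to a stable solution which attains its minimum $c=\inf\bar u\ge0$. Then $W_\gamma'(c)\ge0$, so $c=0$ and this solution vanishes identically. But $0$ is unstable, since $W_\gamma''(0)<0$. Hence $\lambda^+=+\infty$, and in the same way $\lambda^-=-\infty$.
\end{proof}

\end{document}
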